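# A short proof of the McNamara–Savage theorem on the spin Brauer category

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Savage showed that the functor from the spin Brauer category to representations of the pin or spin group is full, becomes essentially surjective on the Karoubi envelope, and has the negligible morphisms as its kernel. We give a short proof of all three statements. It uses no weights, no classification of simple modules, no tensor product decompositions and no induction on the rank. The one result of invariant theory that it needs is proved here in a paragraph.

## 1. The theorem

Fix $N\ge 0$ and put
$$n=\lfloor N/2\rfloor,\qquad \kappa=(-1)^{nN},\qquad \sigma=(-1)^{\binom n2+nN},\qquad D=\sigma 2^n .$$

### The group

Let $V=\mathbb C^N$, with standard symmetric form $\Phi_V$ and orthonormal basis $e_1,\dots,e_N$. Let $\mathrm{Cl}$ be its Clifford algebra, with relations $vw+wv=2\Phi_V(v,w)$. Let $S$ be a simple $\mathrm{Cl}$-module. It has dimension $2^n$ and carries a nondegenerate bilinear form, recalled in the Appendix, such that
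$$\Phi_S(vx,y)=\kappa\,\Phi_S(x,vy),\qquad \Phi_S(y,x)=\sigma\,\Phi_S(x,y)\qquad(v\in V,\ x,y\in S).\tag{1}$$

The group $\mathrm{Pin}(V)\subset \mathrm{Cl}^\times$ is generated by $-1$ and the unit vectors, and $\mathrm{Spin}(V)$ is its even part. Let $G=\mathrm{Pin}(V)$ for even $N$ and $G=\mathrm{Spin}(V)$ for odd $N$. It acts on $S$ by multiplication and on $V$ by conjugation. Write $G\text{-mod}$ for the category of finite-dimensional rational $G$-modules.

### The category

The *spin Brauer category* $\mathcal{SB}$ [MS, Def. 5.1] is the strict $\mathbb C$-linear monoidal category generated by objects $\mathsf V,\mathsf S$ and morphisms
$$\cap_X:XX\to\mathbb 1,\qquad \cup_X:\mathbb 1\to XX,\qquad c_{X,Y}:XY\to YX,\qquad \tau:\mathsf{VS}\to\mathsf S,$$
for $X,Y\in\{\mathsf V,\mathsf S\}$. We omit $\otimes$ between objects. The generators are drawn as caps, cups, crossings and a trivalent *vertex*. The vector edge at a vertex is its *leg*.

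Put $\tau_0=1_{\mathsf S}$ and $\tau_r=\tau(1_{\mathsf V}\otimes\tau_{r-1})$, a spin strand with $r$ legs. The relations are:

* **(R1)** The Brauer relations for all colourings: $c_{Y,X}c_{X,Y}=1$, the braid relation, the zigzag relations, $\cap_Xc_{X,X}=\cap_X$, and $(1_Y\otimes\cap_X)(c_{X,Y}\otimes1_X)=(\cap_X\otimes1_Y)(1_X\otimes c_{Y,X})$.
* **(R2)** $c_{\mathsf S,X}(\tau\otimes 1_X)=(1_X\otimes\tau)(c_{\mathsf V,X}\otimes1_{\mathsf S})(1_{\mathsf V}\otimes c_{\mathsf S,X})$.
* **(R3)** The clockwise and anticlockwise rotations of $\tau$ through $180^\circ$ agree.
* **(R4)** $\tau c_{\mathsf S,\mathsf V}=\kappa\,(\cap_{\mathsf S}\otimes1_{\mathsf S})(1_{\mathsf S}\otimes\tau\otimes1_{\mathsf S})(1_{\mathsf{SV}}\otimes\cup_{\mathsf S})$.
* **(R5)** $\tau_2+\tau_2(c_{\mathsf V,\mathsf V}\otimes1_{\mathsf S})=2\cap_{\mathsf V}\otimes\,1_{\mathsf S}$.
* **(R6)** $\cap_{\mathsf V}\cup_{\mathsf V}=N$ and $\cap_{\mathsf S}\cup_{\mathsf S}=D$.

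Let $L_r=\cap_{\mathsf S}(\tau_r\otimes1_{\mathsf S})(1_{\mathsf V^r}\otimes\cup_{\mathsf S})$ be the spin loop with $r$ legs, and let $L_r^*$ be its rotation through $180^\circ$. Let $A=\sum_{\pi\in\mathfrak S_N}\operatorname{sgn}(\pi)\pi\in\operatorname{End}(\mathsf V^N)$. For even $N$, put $\overline{\mathcal{SB}}=\mathcal{SB}$. For odd $N$, let $\overline{\mathcal{SB}}$ be the quotient of $\mathcal{SB}$ by

* **(R7)** $AL_N^*L_NA=D^2(N!)^2A$.

Write $\operatorname{Kar}$ for the additive Karoubi envelope. The trace $\operatorname{Tr}$ of an endomorphism is obtained by closing its strands. A morphism $f:X\to Y$ is *negligible* if $\operatorname{Tr}(fg)=0$ for all $g:Y\to X$.

### The functor

The monoidal functor $F:\mathcal{SB}\to G\text{-mod}$ is given by
$$\mathsf V\mapsto V,\qquad \mathsf S\mapsto S,\qquad \cap_{\mathsf V}\mapsto\Phi_V,\qquad \cap_{\mathsf S}\mapsto\Phi_S,\qquad \tau\mapsto(v\otimes x\mapsto vx).$$
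Cups go to the corresponding copairings. Crossings go to flips of tensor factors, except that $c_{\mathsf S,\mathsf S}$ goes to $\sigma$ times the flip. The Appendix checks that $F$ is well defined and factors through $\overline{\mathcal{SB}}$. We also write $F$ for the induced functors.

**Theorem** ([MS, Thms. 7.9, 8.1, 8.3]). *For every $N\geq 0$:*

**(a)** *$F$ is full.*

**(b)** *$F$ is essentially surjective on $\operatorname{Kar}(\mathcal{SB})$, and hence on $\operatorname{Kar}(\overline{\mathcal{SB}})$.*

**(c)** *The kernel of $F$ on $\operatorname{Kar}(\overline{\mathcal{SB}})$ is the ideal of negligible morphisms. The quotient by this ideal is equivalent to $G\text{-mod}$.*

## 2. Previous work and what is new

The proof of (a) in [MS] is a double induction on $N$ and on the tensor power of $S$. It uses the classification of simple Spin and Pin modules, a Pieri rule, the decomposition of $S\otimes S$, an eigenvalue computation of Wenzl [We], and a comparison of highest weight vectors in dimensions $N$ and $N-2$.

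The published proof of (b) has a gap, acknowledged by its authors: idempotents must be lifted to algebras that may be infinite-dimensional. For the repair they refer to the strategy of [MS2, Thm. 8.5], which treats the quantum case.

Special families of morphism spaces were understood earlier. The algebras $\operatorname{End}_G(S^{\otimes m})$ are described by dualities of Howe type [Ho, We, Ab]. Centralizers of $V^{\otimes k}\otimes S$ were studied by Koike [Ko], using classical invariant theory, and diagrammatically by Laudone [La]. That work is the closest precedent I know for the approach below.

**What is new is the proof.** Parts (a) and (b) both follow from one spanning statement, Proposition 2. There are three simplifications.

1. We never decompose $S\otimes S$. We use only that tensor powers of $V$ map onto $\operatorname{End}(S)$. This handles any number of spin factors at once.
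2. For odd $N$, tensor powers of even total degree suffice. This removes determinants and the invariant theory of $\mathrm{SO}(V)$, so one argument covers all $N$.
3. With at most one spin strand, the spanning diagrams form a finite-dimensional algebra. This supplies the idempotent lifting missing from [MS].

Two ingredients are not new, although I prove both in full. Lemma 1 is the classical theorem of Weyl and Brauer; I recall a Gaussian proof of this kind from the literature on random tensors, for example [KMW]. Lemma 3 condenses the gamma-matrix computation of [MS, Props. 5.6, 5.9].

References other than [MS] are from memory. In particular, I could not compare §5 with the repair in [MS2], and the two may overlap. The separate results of [MS] on the affine category are not treated here.

## 3. Standard background

Besides polar decomposition and Wick's formula for Gaussian moments, we use three textbook facts. See [FH, Lecture 20] and [Mi, Thm. 4.14].

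* **(F1)** The action on $S$ identifies $\operatorname{End}(S)$ with $\mathrm{Cl}$ for even $N$, and with the even part of $\mathrm{Cl}$ for odd $N$. In particular, $S$ is a faithful $G$-module, and products of at most $N$ vectors span $\operatorname{End}(S)$. For odd $N$, the central element $e_1\cdots e_N$ acts by a scalar $z\ne0$.
* **(F2)** The group $G$ is reductive, so $G\text{-mod}$ is semisimple. Its image in $\mathrm{GL}(V)$ is $\mathrm O(V)$ for even $N$ and $\mathrm{SO}(V)$ for odd $N$. (A unit vector acts as minus a reflection.)
* **(F3)** If a complex reductive group has a faithful self-dual module, then every simple module is a summand of a tensor power of that module.

We also use the usual graphical calculus [LZ, Se]. Relations (R1)–(R3) make $\mathcal{SB}$ a symmetric monoidal category with symmetrically self-dual generators. A diagram therefore depends only on how its endpoints and the ports of its vertices are connected. Relation (R4) says that exchanging the two spin ports of a vertex multiplies the diagram by $\kappa$. So, up to sign, each open spin strand is some $\tau_r$ and each spin loop is some $L_r$. We always draw them this way.

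Relation (R5) says that exchanging two consecutive legs negates a diagram, up to a term in which the two vertices are erased and their legs joined. This gives:

> **Sign rule.** Permuting the legs along one spin strand multiplies a diagram by the sign of the permutation, modulo diagrams with the same spin strands and fewer vertices.

## 4. Fullness

For a perfect matching $p$ of $\{1,\dots,d\}$, let
$$t_p=\sum e_{i_1}\otimes\dots\otimes e_{i_d}\in V^{\otimes d},$$
summed over all indices with $i_a=i_b$ whenever $\{a,b\}\in p$. This tensor is $\mathrm O(V)$-invariant.

**Lemma 1.** *The tensors $t_p$ span $(V^{\otimes d})^{\mathrm O(V)}$.*

*Proof.* Give $V^{\otimes d}$ its standard Hermitian inner product. It suffices to show that a nonzero invariant $t$ cannot be orthogonal to every $t_p$. Let $R$ be a real $N\times N$ matrix with independent standard Gaussian entries. Wick's formula states that
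$$\mathbb E[R_{i_1j_1}\cdots R_{i_dj_d}]=\sum_p\prod_{\{a,b\}\in p}\delta_{i_ai_b}\delta_{j_aj_b}.$$
Hence
$$\mathbb E\,\langle t,R^{\otimes d}t\rangle=\sum_p|\langle t_p,t\rangle|^2.$$
Almost surely $R$ is invertible, so $R=PU$ with $P$ positive definite and $U$ real orthogonal. Since $U^{\otimes d}t=t$, we get $\langle t,R^{\otimes d}t\rangle=\langle t,P^{\otimes d}t\rangle>0$. Thus some $\langle t_p,t\rangle$ is nonzero. ∎

A *chord diagram* $\mathsf V^k\mathsf S^m\to\mathsf V^l\mathsf S^m$ consists of $m$ vertical spin strands $\tau_{r_1},\dots,\tau_{r_m}$, together with vector strands, called *chords*. The chords form a perfect matching on the set of all legs and all $k+l$ vector endpoints.

**Proposition 2.** *Suppose that $m\ge1$ or that $k+l$ is even. Then the images of the chord diagrams span $\operatorname{Hom}_G(V^{\otimes k}\otimes S^{\otimes m},\,V^{\otimes l}\otimes S^{\otimes m})$.*

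*Proof.* Using $\Phi_V$, identify the space of all linear maps between these two modules with
$$H=V^{\otimes(k+l)}\otimes\operatorname{End}(S)^{\otimes m}.$$
We must span $H^G$. Clifford multiplication $\mu_r:V^{\otimes r}\to\operatorname{End}(S)$ is $G$-equivariant. For $\mathbf r=(r_1,\dots,r_m)$, put $d(\mathbf r)=k+l+\sum_j r_j$. The maps $1\otimes\mu_{r_1}\otimes\dots\otimes\mu_{r_m}$ combine to a $G$-map
$$\mu:\bigoplus_{\mathbf r}V^{\otimes d(\mathbf r)}\longrightarrow H.$$
Here we sum over $0\le r_j\le 2N$, and for odd $N$ we keep only the terms with $d(\mathbf r)$ even.

The map $\mu$ is onto by (F1). Indeed, products of at most $N$ vectors span each factor $\operatorname{End}(S)$. If $N$ is odd and a term has odd total degree, then $m\geq1$. We correct its parity by multiplying the first product by $z^{-1}e_1\cdots e_N$, which acts as the identity.

By semisimplicity, $\mu$ is also onto on $G$-invariants. Every $G$-invariant in its source is $\mathrm O(V)$-invariant. For even $N$ this is (F2). For odd $N$ it holds because $\mathrm O(V)=\pm\mathrm{SO}(V)$ and each $d(\mathbf r)$ is even. By Lemma 1, the elements $\mu(t_p)$ therefore span $H^G$.

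Finally, $\mu(t_p)$ is computed by placing the same basis vector at both ends of each pair of $p$, multiplying the vectors in each spin factor, and summing over all choices. This is exactly the image under $F$ of the chord diagram with matching $p$. ∎

**Proof of (a).** Let $X,Y$ be words in $\mathsf V$ and $\mathsf S$. If the total number of letters $\mathsf S$ in them is odd, the element $-1\in G$ forces $\operatorname{Hom}_G(FX,FY)=0$.

Otherwise, bending and permuting strands reduces us to $X=\mathsf V^k\mathsf S^m$ and $Y=\mathsf V^l\mathsf S^m$, since these operations are invertible and compatible with $F$. If $m\ge1$, apply Proposition 2. If $m=0$ and $f:FX\to FY$ is a $G$-map, the case $m=1$ gives $g$ with $F(g)=f\otimes1_S$. Closing the spin strand of $g$ gives a preimage of $Df$, and $D\ne0$. ∎

Fullness passes at once to $\overline{\mathcal{SB}}$ and to the Karoubi envelopes.

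## 5. Essential surjectivity

**Proof of (b).** By semisimplicity, it suffices to realize each simple module $M$. By (F3), $M$ is a summand of a tensor power of $S$. Now $S\otimes S\cong\operatorname{End}(S)$ is a quotient of $\bigoplus_{r\le N}V^{\otimes r}$. So $M$ is isomorphic to the image of an idempotent
$$e\in\operatorname{End}_G(V^{\otimes k}\otimes S^{\otimes m})\qquad\text{for some }k\text{ and some }m\le 1.$$

Let $C\subseteq\operatorname{End}_{\mathcal{SB}}(\mathsf V^k\mathsf S^m)$ be the span of the chord diagrams. It is a unital subalgebra, since a composite of chord diagrams is a chord diagram times a power of $N$.

The algebra $C$ is finite-dimensional. To see this, suppose a chord joins two legs of the same spin strand. Transposing those legs leaves the diagram unchanged. By the sign rule, the diagram is then a combination of chord diagrams with fewer vertices. Thus $C$ is spanned by the diagrams with no such chord. Since $m\le1$, these have at most $2k$ vertices, so there are finitely many.

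By Proposition 2, $e=F(a)$ for some $a\in C$. As $C$ is finite-dimensional, $a$ is annihilated by a polynomial $x^sq(x)$ with $q(0)\neq0$. Multiplying by $x(x-1)$, we may assume $s\ge1$ and $q(1)=0$. Choose a polynomial $h$ with
$$h\equiv0\pmod{x^s},\qquad h\equiv1\pmod q.$$
Then $h(a)$ is idempotent. Also $h(0)=0$ and $h(1)=1$, so $F(h(a))=h(e)=e$. Hence $F$ sends the object $(\mathsf V^k\mathsf S^m,h(a))$ to a module isomorphic to $M$. ∎

## 6. The kernel

**Lemma 3.** *Every closed diagram in $\overline{\mathcal{SB}}$ is a scalar multiple of the empty diagram.*

*Proof.* We use induction on the number of vertices of a closed diagram $\Gamma$. If there are none, use (R6). Otherwise, write $\equiv$ for equality modulo closed diagrams with fewer vertices than $\Gamma$. We show that $\Gamma\equiv0$.

Choose a spin loop with $r\ge1$ legs, and record their cyclic order as $\Gamma=[1,\dots,r]$. For $0\le j\le r$, add a new chord to this loop, with both ends marked $*$, to obtain
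$$\Gamma_j=[*,1,\dots,j,*,j+1,\dots,r].$$
Precomposing (R5) with a cup shows that a chord joining consecutive vertices contributes a factor $N$. Hence $\Gamma_0=\Gamma_r=N\Gamma$.

Apply (R5) to leg $j$ and the second $*$, and then use the sign rule:
$$\Gamma_{j-1}+\Gamma_j=2\,[j,1,\dots,j-1,j+1,\dots,r]\equiv2(-1)^{j-1}\Gamma.$$
The alternating sum over $j=1,\dots,r$ telescopes to
$$\bigl(1-(-1)^r\bigr)N\,\Gamma\equiv2r\,\Gamma.$$
Thus $\Gamma\equiv0$ unless $r=N$ is odd.

It remains to treat the case where $N$ is odd and every spin loop with legs has exactly $N$ of them. Legs are matched in pairs, so there are at least two such loops. By the sign rule, inserting $A/N!$ on the legs of each of these two loops does not change $\Gamma$ modulo $\equiv$. Relation (R7) then removes both loops, so again $\Gamma\equiv0$. ∎

**Proof of (c).** By Lemma 3, $F$ identifies $\operatorname{End}_{\overline{\mathcal{SB}}}(\mathbb 1)$ with $\mathbb C$. Under $F$, closing a vector strand takes the ordinary partial trace. By (1), closing a spin strand takes $\sigma$ times the partial trace.

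Let $\zeta$ be the central element $\sigma\in\{\pm1\}\subseteq G$. It acts on $V$ by $1$ and on $S$ by $\sigma$. Therefore
$$\operatorname{Tr}(h)=\operatorname{tr}\bigl(\zeta F(h)\bigr)\tag{2}$$
for endomorphisms $h$ of words, and hence for all endomorphisms in $\operatorname{Kar}(\overline{\mathcal{SB}})$.

If $F(f)=0$, then $f$ is negligible by (2). If $F(f)\ne0$, semisimplicity gives a $G$-map $u$ such that $F(f)u$ is a projection onto the image of $F(f)$. By (a), $u\zeta=F(g)$ for some $g$. Then (2) gives
$$\operatorname{Tr}(fg)=\operatorname{rank}F(f)\ne0,$$
so $f$ is not negligible.

The functor induced on the quotient by negligible morphisms is therefore faithful. By (a) and (b), it is an equivalence. ∎

## 7. A by-product

The induction in [MS] also yields the following statement [MS, Thm. 7.8(b)]. We did not need it, but it follows quickly. For $i\ne j$, let $\beta_{ij}=\sum_a e_a^{(i)}e_a^{(j)}$ act on $S^{\otimes m}$, where superscripts indicate tensor factors.

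**Corollary.** *The "barbells" $\beta_{i,i+1}$ generate $\operatorname{End}_G(S^{\otimes m})$.*

*Proof.* By Proposition 2, chord diagrams span this algebra. Work modulo diagrams with fewer vertices. As in §5, a diagram vanishes if some chord has both ends on one strand. Otherwise, the sign rule makes it $\pm$ a product of one-chord diagrams. By induction, the $\beta_{ij}$ generate. For distinct $i,j,k$, the Clifford relation gives $\beta_{ij}\beta_{jk}+\beta_{jk}\beta_{ij}=2\beta_{ik}$, so the $\beta_{i,i+1}$ suffice. ∎

## Appendix. The functor is well defined

**The form.** Realize $S$ as the exterior algebra on $w_1,\dots,w_n$, with contractions $\partial_1,\dots,\partial_n$. The vectors $e_{2j-1}$ and $e_{2j}$ act as $w_j+\partial_j$ and $\sqrt{-1}\,(w_j-\partial_j)$. For odd $N$, the vector $e_N$ acts in degree $p$ as $\varepsilon(-1)^p$, for a fixed sign $\varepsilon$.

Let $x\mapsto x^t$ be the anti-automorphism with $w_j^t=\kappa w_j$. In degree $p$ it is the scalar $s_p=(-1)^{\binom p2}\kappa^p$. Define $\Phi_S(x,y)$ to be the coefficient of $w_1\cdots w_n$ in $x^ty$. This is the nondegenerate form used in [MS].

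Since $(x^ty)^t=y^tx$ and $s_n=\sigma$, the second identity in (1) holds. We check the first on a basis of $V$.

* For $w_j$, it follows from $(w_jx)^t=\kappa x^tw_j$.
* For $\partial_j$, we may take $x,y$ of degrees $p$ and $n+1-p$. Use $0=\partial_j(xy)=(\partial_jx)y+(-1)^px\,\partial_jy$ and $s_p=(-1)^{p-1}\kappa s_{p-1}$.
* For $e_N$ with $N$ odd, it holds because the form pairs degrees $p$ and $n-p$, and $\kappa=(-1)^n$.

A unit vector thus scales $\Phi_S$ by $\kappa$. Since $\kappa=1$ for even $N$, and only even products occur in $G$ for odd $N$, the form is $G$-invariant. The map $F(\tau)$ is equivariant because $(gvg^{-1})(gx)=g(vx)$.

**Relations (R1)–(R6).** Each cup maps to $\sum_b b\otimes b^\vee$, where $b$ runs over a basis and $\Phi(b^\vee,b')=\delta_{bb'}$. The relation $\cap c=\cap$ follows from the symmetry of $\Phi_V$ and from (1). The rest of (R1) and (R2) hold for ordinary flips, and the factors $\sigma$ on the two sides agree.

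By (1), both sides of (R3) send $x$ to $\kappa\sum_a e_ax\otimes e_a$, and both sides of (R4) send $x\otimes v$ to $vx$. Relation (R5) is the Clifford relation. The loops in (R6) evaluate to $N$ and $\sigma2^n$.

**Relation (R7).** Let $N$ be odd, and suppress $F$ from the notation. We have
$$L_N(v_1\otimes\dots\otimes v_N)=\sigma\operatorname{tr}_S(v_1\cdots v_N),$$
$$L_N^*(1)=\sigma\sum_{i_1,\dots,i_N}\operatorname{tr}_S(e_{i_N}\cdots e_{i_1})\,e_{i_1}\otimes\dots\otimes e_{i_N}.$$
Both sides of (R7) are alternating in their $N$ inputs, so it suffices to compare them on $\omega=e_1\otimes\dots\otimes e_N$. Since $e_1\cdots e_N$ acts as $z$ and $e_N\cdots e_1$ acts as $z^{-1}$,
$$L_NA\omega=N!\,Dz,\qquad AL_N^*(1)=N!\,Dz^{-1}A\omega.$$
Hence $AL_N^*L_NA\omega=D^2(N!)^2A\omega$, as required. ∎

## References

* **[Ab]** W. Aboumrad, *Skew Howe duality for types BD via q-Clifford algebras*, preprint, 2022.
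* **[FH]** W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.
* **[Ho]** R. Howe, *Perspectives on invariant theory*, in The Schur Lectures (1992), 1995.
* **[KMW]** D. Kunisky, C. Moore and A. Wein, *Tensor cumulants for statistical inference on invariant distributions*, FOCS 2024.
* **[Ko]** K. Koike, *Spin representations and centralizer algebras for the spinor groups*, preprint, 2005.
* **[La]** R. Laudone, *The spin-Brauer diagram algebra*, J. Algebraic Combin., 2019.
* **[LZ]** G. Lehrer and R. Zhang, *The Brauer category and invariant theory*, J. Eur. Math. Soc., 2015.
* **[Mi]** J. Milne, *Algebraic Groups*, Cambridge University Press, 2017.
* **[MS]** P. McNamara and A. Savage, *The spin Brauer category*, arXiv, December 2023; version with post-publication note.
* **[MS2]** P. McNamara and A. Savage, *The quantum spin Brauer category*, 2025.
* **[Se]** P. Selinger, *A survey of graphical languages for monoidal categories*, in New Structures for Physics, Springer, 2011.
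* **[We]** H. Wenzl, *Dualities for spin representations*, preprint, 2020.
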